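\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hypoelliptic Ornstein--Uhlenbeck maximal operators]{Sharp weak type estimates for the maximal operator of a hypoelliptic Ornstein--Uhlenbeck semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 47D03}
\keywords{Ornstein--Uhlenbeck semigroup, maximal operator, weak type, Kalman index.}

\begin{abstract}
Let $(\cH_t)_{t\ge0}$ be an Ornstein--Uhlenbeck semigroup on $\R^d$ with invariant measure $\gamma_\infty$ and a possibly singular covariance matrix. For every set $E$ of times we determine, up to constants independent of $E$, the weak type $1$ constant of $\sup_{t\in E}|\cH_tf|$ and its improvement at high levels. In particular, the supremum over $t\ge\tau>0$ is always of weak type $1$, with the optimal tail $\alpha^{-1}(\log\alpha)^{-1/(4k+2)}$, where $k$ is the Kalman index. We also prove that the weak type $1$ constant of the full maximal operator is comparable to $1+\cot\theta$, where $\theta$ is the angle of analyticity on $L^2(\gamma_\infty)$, with constants depending only on $d$.
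\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ and $B$ be real $d\times d$ matrices, with $Q$ symmetric and positive semidefinite and the spectrum of $B$ in the open left half-plane. Denote by $\gamma_t$ the centred Gaussian measure with covariance
$$
Q_t=\int_0^t\e^{uB}Q\e^{uB^*}\wrt u,\qquad t\in(0,\infty].
$$
The Ornstein--Uhlenbeck semigroup with covariance $Q$ and drift $B$ is given by
$$
\cH_tf(x)=\int f(\e^{tB}x-y)\wrt\gamma_t(y),
$$
and $\gamma_\infty$ is its invariant measure. We allow $Q$ to be singular and assume only that $Q_\infty$, or equivalently every $Q_t$, is invertible. This is the condition of hypoellipticity. It involves no loss, since one can always restrict the semigroup to the range of $Q_\infty$, which carries $\gamma_\infty$. For a nonempty subset $E$ of $\R_+=(0,\infty)$ and $\beta\ge0$ we put
\begin{gather*}
\cH_{*,E}f(x)=\sup_{t\in E}|\cH_tf(x)|,\\
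W(E,\beta)=\sup\big\{\alpha\,\gamma_\infty(\{\cH_{*,E}f>\alpha\}):\ \alpha\ge\beta,\ \|f\|_{L^1(\gamma_\infty)}=1\big\}.
\end{gather*}
Thus $W(E)=W(E,0)$ is the weak type $1$ constant of $\cH_{*,E}$, and $W(E)\ge1$.

For $Q=I$ and $B=-I$ the finiteness of $W(\R_+)$ was proved by B.~Muckenhoupt \cite{M} when $d=1$ and by P.~Sj\"ogren \cite{Sj} for all $d$. G.~Mauceri and L.~Noselli \cite{MN} treated $Q=I$ and $B=\lambda(R-I)$, with $\lambda>0$ and $R$ skew-adjoint. They showed that $W(E)$ is finite if $E$ is bounded, and that $W(\R_+)$ is finite if $R$ generates a periodic group. V.~Casarino, P.~Ciatti and P.~Sj\"ogren extended the latter conclusion to normal semigroups \cite{CCS1} and then to all invertible $Q$ and all $B$ \cite{CCS2}, with a constant depending on $Q$ and $B$ in an unspecified way; see \cite{CCS3} for jump inequalities. They also obtained in \cite{CCS2} the sharp bound $W([1,\infty),\beta)\le C(\log\beta)^{-1/2}$. For a single time and the standard semigroup this rate holds uniformly in $d$, by the work of R.~Eldan and J.~R.~Lee \cite{EL} and J.~Lehec \cite{Le}.

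In this paper we remove the hypothesis that $Q$ is invertible, and we find how the constant depends on $Q$ and $B$. Two integers enter the first result. Let
$$
V_j=\{\xi\in\R^d:\ Q(B^*)^i\xi=0\ \text{ for }0\le i<j\},\qquad j\ge0.
$$
The \emph{Kalman index} $k$ is the largest integer such that $V_k\ne\{0\}$. We set
$$
m=\begin{cases}2k&\text{if }\ip{BQ_\infty\xi}{\eta}=0\text{ for all }\xi,\eta\in V_k,\\ 2k+1&\text{otherwise.}\end{cases}
$$
If $Q$ is invertible, then $k=0$ and $m=1$; otherwise $k\ge1$ and $m\ge2$. For the kinetic Fokker--Planck operator $\frac12\partial_v^2+v\partial_x-(x+v)\partial_v$ one has $k=1$ and $m=2$.

Let $N(A,\delta)$ be the least number of closed intervals of length $\delta$ that cover $A$. Given $\beta\ge1$, we call a triple $(\sigma,\Lambda,I)$ \emph{admissible} if
$$
0<\sigma\le1,\qquad\Lambda\ge1,\qquad\Lambda^2\ge\sigma^{2k+1}\log\beta,
$$
and $I\subset[0,\infty)$ is a closed interval of length $\sigma\Lambda^{-1/(2k+1)}$, contained in $[0,\sigma]$ in case $\sigma<1$. Our main result, Theorem \ref{main}, is that $W(E,\beta)$ is comparable to
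\begin{equation}\label{Phi}
\Phi(E,\beta)=\sup\big\{\Lambda^{-1}N(E\cap I,\sigma^m/\Lambda):\ (\sigma,\Lambda,I)\text{ admissible}\big\},
\end{equation}
uniformly in $E$ and $\beta$. It has two consequences that are simpler to state. First, $\cH_{*,E}$ is of weak type $1$ if and only if
\begin{equation}\label{Nm}
N_m(E)=\sup_{0<s\le1}N\big(E\cap[0,s],s^m\big)
\end{equation}
is finite. The same condition characterizes boundedness on $L^p(\gamma_\infty)$ for $1<p<\infty$. It is void when $Q$ is invertible. When $Q$ is singular it fails for $\R_+$ and even for $\{2^{-j}:j\ge1\}$, while it holds for $\{2^{-2^j}:j\ge1\}\cup[1,\infty)$. It is akin to the condition of A.~Nagel and E.~M.~Stein for tangential approach regions \cite{NS}. Second, if $\|f\|_1=1$, $0<\tau\le1$ and $\alpha\ge1$, then
$$
\gamma_\infty\Big(\Big\{\sup_{t\ge\tau}|\cH_tf|>\alpha\Big\}\Big)\le\frac{C\,\tau^{1-m}}{\alpha\,(1+\tau^{2k+1}\log\alpha)^{1/(4k+2)}},
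$$
and all the exponents are optimal. The case $k=0$ contains the two estimates of \cite{CCS2}.

To describe the dependence on the matrices, let
$$
\kappa=\|Q^{-1/2}(BQ_\infty-Q_\infty B^*)Q^{-1/2}\|,
$$
with $\kappa=\infty$ if $Q$ is singular. For invertible $Q$ this is the cotangent of the angle of analyticity on $L^2(\gamma_\infty)$ \cite{CFMP}. Theorem \ref{uniform} states that, for all $Q$ and $B$,
$$
c_d(1+\kappa)\le W(\R_+)\le C_d(1+\kappa).
$$
For the semigroups of \cite{MN} one has $\kappa=\|R\|$, so the best constant has the order of $1+\|R\|$, whether or not the rotations are periodic. We do not control the growth of $C_d$. Already for the standard semigroup that question is tied to the Stein--Str\"omberg problem \cite{SS,WYZZZ}. For singular $Q$ we show that a dependence on the dimension cannot be avoided, even when $E=[1,2]$.

The paper is organized as follows. Section \ref{s:prelim} studies a family of norms attached to the semigroup. In Section \ref{s:kernel} we express the kernel through these norms and prove a covering lemma, which is a variant of the method of forbidden zones of \cite{Sj,CCS2}. Section \ref{s:lower} contains the estimates from below. The main theorem is proved in Section \ref{s:weak}, and the estimate in terms of $\kappa$ in Section \ref{s:uniform}.

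\section{Preliminaries}\label{s:prelim}

We write $a\approx b$ if $ca\le b\le Ca$, and we say in each statement what the positive constants $c$ and $C$ depend on.

The change of variables $x\mapsto Q_\infty^{-1/2}x$ replaces $Q$, $B$ and $V_j$ by $Q_\infty^{-1/2}QQ_\infty^{-1/2}$, $Q_\infty^{-1/2}BQ_\infty^{1/2}$ and $Q_\infty^{1/2}V_j$. It leaves $k$, $m$, $\kappa$ and $W$ unchanged. Hence we assume from now on that $Q_\infty=I$. Then $\gamma=\gamma_\infty$ is the standard Gaussian measure and $B+B^*=-Q$. Put $T_t=\e^{tB}$ and $S_t=\e^{tB^*}$. For $t>0$,
$$
Q_t=I-T_tS_t,\qquad \Sigma_t:=\int_0^tS_uQT_u\wrt u=I-S_tT_t.
$$
These matrices have the same eigenvalues, so $0<\Sigma_t\le I$. Replacing $B$ by $B^*$ interchanges $T_t$ with $S_t$ and $Q_t$ with $\Sigma_t$. We shall use the notation
$$
|z|_t=|\Sigma_t^{-1/2}z|,\qquad[z]_t=|\Sigma_t^{1/2}z|,\qquad\Delta_t=(\det\Sigma_t)^{1/2}.
$$
The two norms are dual to each other. The first decreases and the second increases with $t$, and $[z]_t\le|z|\le|z|_t$. In particular,
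\begin{equation}\label{osc}
|x-z|_t\le\rho\quad\Longrightarrow\quad\big||x|^2-|z|^2\big|\le2\rho[z]_t+\rho^2\quad\text{and}\quad\big|[x]_t-[z]_t\big|\le\rho.
\end{equation}

\begin{lemma}\label{norms}
Let $t,u>0$. With $C$ depending only on $d$,
\begin{itemize}
\item[(i)] $[T_uz]_t\le[z]_{t+u}$ and $|S_uz|_{t+u}\le|z|_t$;
\item[(ii)] $[S_uz]_u^2\le\ip{Q_uz}{z}=|z|^2-|S_uz|^2$;
\item[(iii)] $\Sigma_{2t}\le C\Sigma_t$ and $C^{-1}Q_t\le\Sigma_t\le CQ_t$;
\item[(iv)] if $u\le t$, then $S_u$ and $T_u$ have norm at most $C$ for both $|\cdot|_t$ and $[\cdot]_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\Sigma_{t+u}=\Sigma_u+S_u\Sigma_tT_u$ and duality, and (ii) from $T_u\Sigma_uS_u=Q_u-Q_u^2$.

The first inequality in (iii) is of Tur\'an type. The eigenvalues of $T_h$, $h>0$, lie in the unit disc. By the Cayley--Hamilton theorem, $T_{dh}=\sum_{j=0}^{d-1}c_jT_{jh}$ with $\sum|c_j|\le2^d$. So $p(u)=Q^{1/2}T_uz$ satisfies $\|p\|_{L^2(dh,dh+h)}\le2^d\|p\|_{L^2(0,dh)}$. With $h=t/d$ this gives $\Sigma_{(1+1/d)t}\le(1+4^d)\Sigma_t$, and we iterate $d$ times. Next, $z=T_tS_tz+Q_tz$, so (i) and (ii) yield
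$$
[z]_t\le[S_tz]_{2t}+|Q_tz|\le C[S_tz]_t+|Q_tz|\le C\ip{Q_tz}{z}^{1/2}.
$$
The opposite inequality is obtained by replacing $B$ with $B^*$.

By (i) and (iii), $T_u$ is bounded for $[\cdot]_t$ when $u\le t$. Replacing $B$ with $B^*$ and using (iii), we get the same for $S_u$. Duality completes the proof of (iv).
\end{proof}

\begin{lemma}\label{shell}
Let $\rho\ge1$, $a\in\R$ and $D=\{x:|x-z|_t\le\rho,\ a\le|x|^2\le a+1\}$. The Lebesgue measure of $D$ satisfies
$$
|D|\le C\rho^{d+1}\Delta_t/(1+[z]_t).
$$
If $\rho=2$, $[z]_t\ge4$ and $\big|a-|z|^2\big|\le[z]_t$, then $|D|\ge c\Delta_t/[z]_t$. The constants depend only on $d$.
\end{lemma}

\begin{proof}
Let $\Lambda=[z]_t$ and write $x=z+\Sigma_t^{1/2}\zeta$, with $|\zeta|\le\rho$. In suitable orthonormal coordinates $\zeta=(\zeta_1,\zeta')$,
$$
|x|^2-|z|^2=2\Lambda\zeta_1+\ip{\Sigma_t\zeta}{\zeta}.
$$
If $\Lambda<2\rho$, the upper bound is trivial. Otherwise the derivative of this expression in $\zeta_1$ lies between $\Lambda$ and $3\Lambda$, and the bound follows from Fubini's theorem. Under the additional hypotheses, for each $|\zeta'|\le1$ the expression takes every value in $[-\Lambda,\Lambda+1]$ as $\zeta_1$ runs through $[-1,1]$. This gives the lower bound.
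\end{proof}

Let $P_j$ be the orthogonal projection onto $V_j\ominus V_{j+1}$, $0\le j\le k$. Part (i) of the next lemma is well known; see, for instance, \cite{Lu}.

\begin{lemma}\label{kalman}
Let $0<u\le t\le1$. With constants depending on $Q$ and $B$,
\begin{itemize}
\item[(i)] $[z]_t^2\approx\sum_jt^{2j+1}|P_jz|^2$; hence $[z]_t^2\ge ct^{2k+1}|z|^2$ and $[z]_u^2\ge c(u/t)^{2k+1}[z]_t^2$;
\item[(ii)] $|S_vz|_t\approx|z|_t$ and $[S_vz]_t\approx[z]_t$ for $-t\le v\le t$;
\item[(iii)] $|B^*z|_t\le Ct^{-m}[z]_t$;
\item[(iv)] there is a unit vector $\xi\in V_k$, independent of $t$, such that
$$
|S_v\xi-S_{v'}\xi|_t\ge c\,t^{k+1/2-m}|v-v'|\qquad\forall v,v'\in[0,t].
$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $B^*=-B$ on $\ker Q$, the spaces $V_j$ do not change if $B^*$ is replaced by $B$ in their definition. Let $z=\sum_jt^{-j-1/2}P_j\zeta$. As $t\to0$,
$$
[z]_t^2=\int_0^1t\,|Q^{1/2}T_{tv}z|^2\wrt v\longrightarrow\int_0^1\Big|\sum_j\frac{v^j}{j!}Q^{1/2}B^jP_j\zeta\Big|^2\wrt v.
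$$
The limit is a positive definite form in $\zeta$, because $Q^{1/2}B^j$ is injective on the range of $P_j$. By continuity in $t$, this proves (i). Part (ii) follows from Lemma \ref{norms}(iv), since $\det S_v\ge\e^{\tr B}$ for $0\le v\le1$.

By duality, $|z|_t^2\approx\sum_jt^{-2j-1}|P_jz|^2$. Hence $|P_iB^*P_jz|_t\le Ct^{-(i+j+1)}[z]_t$. Here $i+j+1\le2k$ unless $i=j=k$, and $P_kB^*P_k=0$ exactly when $m=2k$. This proves (iii).

Let $i=m-k-1$. There is a unit vector $\xi\in V_k$ with $P_iB^*\xi\ne0$. This is clear if $m=2k+1$. If $m=2k$, it holds because $B^*$ is invertible and maps $V_k$ into $V_{k-1}\ominus V_k$. Then $|P_i(S_v\xi-S_{v'}\xi)|\ge c|v-v'|$ for small $v$ and $v'$, which gives (iv) for small $t$. For the other values of $t$ it is enough to observe that $v\mapsto S_v\xi$ is a regular injective curve.
\end{proof}

\section{The kernel and a covering lemma}\label{s:kernel}

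In this section all constants depend only on $d$. Let $X$ and $X'$ be independent, with laws $\gamma$ and $\gamma_t$. Then $Y=T_tX-X'$ has law $\gamma$, and $X-S_tY$ is independent of $Y$ and has covariance $\Sigma_t$. Therefore
\begin{equation}\label{kernel}
\cH_tf(x)=\frac1{w(x,t)}\int\e^{-|x-S_ty|_t^2/2}f(y)\wrt\gamma(y),\qquad w(x,t)=\Delta_t\,\e^{-|x|^2/2}.
\end{equation}
The superlevel sets of the kernel are the ellipsoids
$$
U_r(x,t)=\{y:|x-S_ty|_t<r\}.
$$

\begin{lemma}\label{meet}
Suppose that $t\le s$ and that $U_r(x,t)$ meets $U_r(x_0,s)$. Then
$$
|x_0-S_{s-t}x|_s<2r\qquad\text{and}\qquad U_r(x,t)\subset U_{3r}(x_0,s).
$$
If $t\le s/2$, then also $|x_0|^2\le|x|^2+C_1r^2$.
\end{lemma}

\begin{proof}
Put $z=S_{s-t}x$. By Lemma \ref{norms}(i), $|z-S_sy|_s<r$ for every $y\in U_r(x,t)$. This gives the first two assertions. If $t\le s/2$, Lemma \ref{norms}(ii) and (iii) give $|z|^2\le|x|^2-c[z]_s^2$. By \eqref{osc},
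$$
|x_0|^2\le|x|^2-c[z]_s^2+4r[z]_s+4r^2\le|x|^2+C_1r^2.\qedhere
$$
\end{proof}

We now fix the setting for all the estimates from above. By \eqref{kernel}, $\cH_tf(x)$ is continuous in $(x,t)$ when $f\in L^1(\gamma)$. By monotone convergence we may thus assume that $E$ is finite. We may also assume that $f\ge0$ and that $\wrt\mu=f\wrt\gamma$ is a probability measure. For $\alpha>0$ and $r=1,2,\dots$ let
$$
\alpha_r=2^{-r}\e^{(r-1)^2/2}\alpha\ge\alpha/3.
$$
We call a pair $(x,t)\in\R^d\times E$ \emph{$r$-heavy} if $\mu(U_r(x,t))>\alpha_rw(x,t)$. Such a pair has $w(x,t)<3/\alpha$. Since
$$
w(x,t)\,\cH_tf(x)\le\sum_{r\ge1}\e^{-(r-1)^2/2}\mu(U_r(x,t)),
$$
every point of $\{\cH_{*,E}f>\alpha\}$ is the first component of an $r$-heavy pair for some $r$. By the \emph{size} of a family of pairs we mean the outer $\gamma$-measure of the set of its first components. Summing over $r$, we obtain the following criterion:
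\begin{equation}\label{criterion}
\begin{gathered}
\text{if for each $r$ the $r$-heavy pairs have size at most $Kr^{d+5}/\alpha_r$,}\\
\text{then }\gamma(\{\cH_{*,E}f>\alpha\})\le CK/\alpha.
\end{gathered}
\end{equation}

Divide $\R^d$ into the shells $A_n=\{n\le|x|^2<n+1\}$, $n\ge0$. For $x_0\in A_n$ and $\ell\ge0$ define the zone
$$
Z_r^\ell(x_0,s)=\{x\in A_{n+\ell}:\ U_r(x,t)\text{ meets }U_r(x_0,s)\text{ for some }t\in E\cap(0,2s]\}.
$$

\begin{lemma}\label{cover}
Suppose that every member $(x_0,s)$ of a family of $r$-heavy pairs satisfies $\sum_{\ell\ge0}\gamma(Z_r^\ell(x_0,s))\le Kw(x_0,s)$. Then the family has size at most $Cr^2K/\alpha_r$.
\end{lemma}

\begin{proof}
Let $M=\lceil C_1r^2\rceil+1$. Split the family into $M$ classes, according to the residue modulo $M$ of the index $n$ of the shell containing the first component, and fix one class. Run through the values of $n$ in increasing order and, for each $n$, through the times in $E$ in decreasing order. At each step select a maximal collection of pairs with that index and that time whose ellipsoids $U_r$ are disjoint from each other and from those selected earlier. We obtain countably many pairs $(x_j,s_j)$, and $\sum_jw(x_j,s_j)\le1/\alpha_r$.

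Let $(x,t)$ be in the class. Then $U_r(x,t)$ meets some $U_r(x_j,s_j)$, where either $x$ and $x_j$ lie in the same shell and $t\le s_j$, or $|x|^2>|x_j|^2+M-1$. In the second case $t<2s_j$, by Lemma \ref{meet} with the two pairs interchanged. In both cases $x\in Z_r^\ell(x_j,s_j)$ for some $\ell\ge0$. So each class has size at most $K/\alpha_r$.
\end{proof}

\section{Estimates from below}\label{s:lower}

The lower bounds in our two theorems come from a single test function.

\begin{lemma}\label{test}
Let $K\ge1$, $\delta>0$, $\Lambda\ge4$ and $y_0\in\R^d$. Let $t_1,\dots,t_N\in E\cap(0,s]$ satisfy $\det S_{s-t_i}\ge\delta$. Suppose that the points $z_i=S_{t_i}y_0$ satisfy
$$
\Lambda\le[z_i]_s\le K\Lambda,\qquad\big||z_i|^2-|z_j|^2\big|\le K\Lambda,\qquad|z_i-z_j|_s\ge1/K\quad(i\ne j).
$$
Then there are $f\ge0$ with $\|f\|_1=1$ and $\alpha\ge c_d\,\delta\min_i\e^{|z_i|^2/2}$ such that
$$
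\alpha\,\gamma(\{\cH_{*,E}f>\alpha\})\ge cN/\Lambda.
$$
If moreover $\Lambda\le K$ and $\det S_s\ge\delta$, then $\|\cH_{*,E}\|_{L^p\to L^p}^p\ge c^pN$ for $1<p<\infty$. Here $c_d$ depends only on $d$, and $c$ only on $d$, $K$ and $\delta$.
\end{lemma}

\begin{proof}
After passing to a fixed proportion of the points and relabelling them, we may assume that $|z_i-z_j|_s>4$ for $i\ne j$, and that $\big||z_i|^2-a\big|\le\Lambda$, where $a=|z_1|^2$. The sets
$$
D_i=\{x:|x-z_i|_s\le2,\ a\le|x|^2\le a+1\}
$$
are disjoint, and $\gamma(D_i)\ge c\Delta_s\e^{-a/2}/\Lambda$ by Lemma \ref{shell}.

Let $x_0=S_sy_0=S_{s-t_i}z_i$. By Lemma \ref{norms}(i) and (iv), there is $\rho=\rho(d)$ such that $U=U_\rho(x_0,s)$ contains $U_1(x,t_i)$ whenever $x\in D_i$. Choose $f$ so that $f\wrt\gamma$ is the normalized Lebesgue measure on $U$. The volume of $U_r(x,t)$ is a fixed multiple of $r^d\Delta_t/\det S_t$. Hence, for $x\in D_i$,
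$$
\cH_{t_i}f(x)\ge\frac{\e^{-1/2}\,|U_1(x,t_i)|}{w(x,t_i)\,|U|}=\frac{\e^{(|x|^2-1)/2}\det S_{s-t_i}}{\rho^d\Delta_s}>\frac{\delta\,\e^{a/2}}{2\rho^d\Delta_s}=:\alpha.
$$
Since $\Delta_s\le1$, the first assertion follows.

Under the additional hypotheses, Lemma \ref{norms}(iv) shows that the inverses of $S_t$, $t\le s$, are bounded for both norms of index $s$. So $[y_0]_s\le C$, and $|y-y_0|_s\le C$ on $U$. Also $|y_0|^2-a=\ip{Q_{t_1}y_0}{y_0}\le C$. By \eqref{osc}, $|y|^2\le a+C$ on $U$. As $|U|\ge c\Delta_s$, we get $f\le C\alpha$. Thus $\|f\|_p^p\le(C\alpha)^{p-1}$, whereas $\|\cH_{*,E}f\|_p^p\ge cN\alpha^{p-1}$.
\end{proof}

\begin{proposition}\label{lowerPhi}
For $\beta\ge1$ and $1<p<\infty$ one has $W(E,\beta)\ge c\,\Phi(E,\beta)$ and $\|\cH_{*,E}\|_{L^p\to L^p}^p\ge c^pN_m(E)$, with $c$ depending only on $Q$ and $B$.
\end{proposition}

\begin{proof}
Let $(\sigma,\Lambda,I)$ be admissible, with $N=N(E\cap I,\sigma^m/\Lambda)\ge1$. There are points $t_1,\dots,t_N$ in $E\cap I$ at mutual distances at least $\sigma^m/(2\Lambda)$. Let $t_0$ be the left endpoint of $I$. Put $s=\sigma$ if $\sigma<1$, and $s=t_0+1$ if $\sigma=1$. Then $0\le s-t_i\le1$, and the norms of indices $s$ and $\sigma$ are equivalent. With $\xi$ as in Lemma \ref{kalman}(iv) and a large constant $C_0$, let
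$$
G=C_0\Lambda\sigma^{-k-1/2},\qquad z_i=G\,S_{t_i-t_0}\xi.
$$
Since $0\le t_i-t_0\le\sigma\Lambda^{-1/(2k+1)}$, Lemmas \ref{norms} and \ref{kalman} give
\begin{gather*}
[z_i]_s\approx C_0\Lambda,\qquad|z_i-z_j|_s\ge cC_0\quad(i\ne j),\\
0\le G^2-|z_i|^2\le CG^2(t_i-t_0)^{2k+1}\le CC_0^2\Lambda,
\end{gather*}
and also $|z_i|^2\ge cG^2\ge cC_0^2\max(1,\log\beta)$. The constants here are independent of $C_0$. For $C_0$ large, Lemma \ref{test} applies with $4\Lambda$ in place of $\Lambda$, $\delta=\e^{\tr B}$ and some $K=K(Q,B)\ge4$, and it produces a level $\alpha\ge\beta$. So $W(E,\beta)\ge cN/\Lambda$. For the second assertion take $\beta=\Lambda=1$ and $I=[0,\sigma]$, and use the last part of the lemma.
\end{proof}

\begin{proposition}\label{lowerkappa}
For $1<p<\infty$ one has $W(\R_+)\ge c(1+\kappa)$ and $\|\cH_{*,\R_+}\|_{L^p\to L^p}^p\ge c^p(1+\kappa)$, with $c$ depending only on $d$.
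\end{proposition}

\begin{proof}
If $\kappa\le1$, take $f=1$. If $Q$ is singular, then $\Phi(\R_+,1)\ge N_m(\R_+)=\infty$, and Proposition \ref{lowerPhi} applies. Let $1<\kappa<\infty$. The skew part of $Q^{-1/2}B^*Q^{-1/2}$ has norm $\kappa/2$, so there is $\eta$ with $|Q^{1/2}\eta|=5$ and $|Q^{-1/2}B^*\eta|\ge5\kappa/2$. Put $N=\lceil\kappa\rceil$, $t_i=is/N$ and $z_i=s^{-1/2}S_{t_i}\eta$. As $s\to0$ we have $\Sigma_s/s\to Q$, whence
$$
[z_i]_s\to5,\qquad|z_i|^2-|z_j|^2\to\frac{25(j-i)}N,\qquad|z_i-z_j|_s\to\frac{|i-j|}N\,|Q^{-1/2}B^*\eta|.
$$
For small $s$, Lemma \ref{test} applies with $\Lambda=4$, $K=7$ and $\delta=1/2$.
\end{proof}

The tensor powers of $(\cH_t)$ are Ornstein--Uhlenbeck semigroups with the same $k$ and $m$. We use them to show that for singular $Q$ the dimension must enter the constants.

\begin{proposition}
Suppose that $Q$ is singular and $E=[t_0,t_1]$, where $0<t_0<t_1$. The weak type constant $W_n(E)$ of the $n$-th tensor power tends to infinity with $n$.
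\end{proposition}

\begin{proof}
The functions $e_v(x)=\e^{\ip vx-|v|^2/2}$ satisfy $\cH_te_v=e_{S_tv}$ and $\int e_ve_{v'}\wrt\gamma=\e^{\ip v{v'}}$. Fix $N$ and a unit vector $\eta\in\ker Q$, so that $\ip{Q_u\eta}{\eta}=O(u^3)$. For large $G$ and $1\le i\le N$, let $u_i=iG^{-3/4}$ and $v_i=GS_{u_i}\eta$. As $G\to\infty$, we have $G^2-|v_i|^2\to0$, and $|v_i-v_j|\to\infty$ for $i\ne j$. So the covariance matrix $\Gamma$ of the functions $g_i=\e^{-G^2/2}(e_{v_i}-1)$ tends to the identity.

Let $v=GS_{-t_0}\eta$ and
$$
f_n(x_1,\dots,x_n)=\prod_{l=1}^n\big(1+n^{-1/2}\e^{-G^2/2}(e_v(x_l)-1)\big).
$$
This function is positive and has integral $1$. Its image at time $t_0+u_i\in E$ is $\prod_l(1+n^{-1/2}g_i(x_l))$. Expand the logarithms to second order, using $g_i\ge-1$ and $g_i\in L^3(\gamma)$. By the central limit theorem and the law of large numbers, the logarithms of these $N$ products converge jointly in law to $X_i-\Gamma_{ii}/2$, where $(X_i)$ is a centred Gaussian vector with covariance $\Gamma$. Hence, for every $\alpha>0$,
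$$
\liminf_{n\to\infty}W_n(E)\ge\alpha\,\mathbb P\big(\max_i(X_i-\Gamma_{ii}/2)>\log\alpha\big).
$$
The probability tends to $1$ if we let first $G$ and then $N$ tend to infinity.
\end{proof}

\section{The weak type estimate}\label{s:weak}

In this section the constants depend on $Q$ and $B$, and on $p$ where it occurs. Recall the definitions \eqref{Phi} and \eqref{Nm}.

\begin{theorem}\label{main}
For every nonempty set $E\subset\R_+$ and every $\beta\ge1$,
$$
c\,\Phi(E,\beta)\le W(E,\beta)\le C\,\Phi(E,\beta).
$$
\end{theorem}

By Lemma \ref{cover}, the task is to measure the zones. A zone lies in a tube around the trajectory $v\mapsto S_vx_0$. The index $k$ governs how long this trajectory can stay close to a sphere, and $m$ governs its speed.

\begin{lemma}\label{zone}
If $r\ge1$, $\beta\ge1$ and $w(x_0,s)\le3/\beta$, then
$$
\sum_{\ell\ge0}\gamma(Z_r^\ell(x_0,s))\le Cr^{d+3}\,\Phi(E,\beta)\,w(x_0,s).
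$$
\end{lemma}

\begin{proof}
Write $w=w(x_0,s)$ and $\Phi=\Phi(E,\beta)$, and put
$$
\sigma=\min(2s,1),\qquad\Lambda=C_0(1+[x_0]_s).
$$
The norms of indices $s$ and $\sigma$ are equivalent. By Lemma \ref{kalman}(i), $\Delta_s\ge c\sigma^{d(k+1/2)}$, so the hypothesis gives $\log\beta\le|x_0|^2/2+C\log(2/\sigma)$. We multiply by $\sigma^{2k+1}$ and use Lemma \ref{kalman}(i) again. It follows that $\sigma^{2k+1}\log\beta\le\Lambda^2$ if $C_0\ge1$ is a large enough constant, which we now fix.

Let $x\in Z_r^\ell(x_0,s)$, let $t$ be a time as in the definition of the zone, and put $v=t-s$. We claim that, outside a set of points $x$ of $\gamma$-measure at most $Cr^{d+1}\Phi w$ in all,
\begin{equation}\label{tube}
|x-S_vx_0|_s\le Cr\qquad\text{and}\qquad|v|\le v_0,
\end{equation}
where $v_0=s$ if $s\le1$, and $v_0$ is a constant if $s>1$.

For $s\le1$ this holds without exception, by Lemmas \ref{meet}, \ref{norms}(iii) and \ref{kalman}(ii). Let $s>1$. Then the norms of index at least $s$ are equivalent to the Euclidean norm, $w\approx\e^{-|x_0|^2/2}$ and $\Lambda\approx1+|x_0|$. Also $\Phi\ge1/\Lambda$, as one sees by taking an interval $I$ that meets $E$. If $|x_0|\le8r$, we discard the whole set $\{|x|^2\ge|x_0|^2-1\}$, whose measure is at most $Cr^dw\le Cr^{d+1}w/\Lambda$. If $|x_0|>8r$, we discard $\{|x|\ge2|x_0|\}$, whose measure is at most $Cw/\Lambda$. For the remaining points, Lemma \ref{meet} gives
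$$
|S_{-v}x|\ge|x_0|-2r\ge\tfrac38|x|\quad\text{if }v\le0,\qquad|S_vx_0|\ge|x|-2r\ge\tfrac58|x_0|\quad\text{if }v>0.
$$
Since $\|S_u\|\to0$ as $u\to\infty$, this bounds $|v|$ by a constant. Now \eqref{tube} follows from Lemma \ref{meet}, and the claim is proved.

In the whole range $|v|\le v_0$, Lemma \ref{kalman} yields
\begin{equation}\label{speed}
1+[S_vx_0]_s\approx\Lambda,\qquad\Big|\frac{\mathrm d}{\mathrm dv}S_vx_0\Big|_s\le C\sigma^{-m}\Lambda.
\end{equation}
Together with Lemma \ref{norms}(ii) and (iii), it also yields
$$
\big||S_vx_0|^2-|x_0|^2\big|\ge c[x_0]_{|v|}^2\ge c(|v|/\sigma)^{2k+1}[x_0]_s^2.
$$
If $x\in Z_r^\ell(x_0,s)$ satisfies \eqref{tube}, the left-hand side is at most $C(\ell+1)r^2\Lambda$, by \eqref{osc}. Since $|v|\le C\sigma$, we get $(|v|/\sigma)^{2k+1}\Lambda^2\le C(\ell+1)r^2\Lambda$, and therefore
$$
|t-s|\le C(\ell+1)r^2\,\sigma\Lambda^{-1/(2k+1)}.
$$
The times $t\in E\cap(0,2s]$ with this property lie in at most $C(\ell+1)r^2$ intervals $I$ for which $(\sigma,\Lambda,I)$ is admissible. Hence they lie in at most $C(\ell+1)r^2\Lambda\Phi$ intervals of length $\sigma^m/\Lambda$.

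By \eqref{tube} and \eqref{speed}, the points $x$ that correspond to one of these short intervals belong to a ball of radius $Cr$ for $|\cdot|_s$, whose centre $z$ has $1+[z]_s\approx\Lambda$. They also belong to one shell, on which the density of $\gamma$ is at most $C\e^{-(|x_0|^2+\ell)/2}$. By Lemma \ref{shell}, their $\gamma$-measure is at most $Cr^{d+1}\e^{-\ell/2}w/\Lambda$. We conclude by summing over the short intervals and over $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is in Proposition \ref{lowerPhi}. Since $\Phi$ is increasing in $E$, for the upper bound we may work in the setting of Section \ref{s:kernel}, with $\alpha\ge\beta$. Every $r$-heavy pair satisfies the hypothesis of Lemma \ref{zone}. By Lemma \ref{cover}, these pairs have size at most $Cr^{d+5}\Phi(E,\beta)/\alpha_r$. Now apply \eqref{criterion}.
\end{proof}

\begin{corollary}
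For every nonempty set $E\subset\R_+$ and $1<p<\infty$,
$$
W(E)\approx1+N_m(E)\approx\|\cH_{*,E}\|_{L^p\to L^p}^p.
$$
\end{corollary}

\begin{proof}
For an admissible triple,
$$
N(E\cap I,\sigma^m/\Lambda)\le2\Lambda N(E\cap I,\sigma^m)\le2\Lambda\max(1,N_m(E)).
$$
The triples with $\Lambda=1$ show that $\Phi(E,1)\ge\max(1,N_m(E))$. Since $W(E)=\max(1,W(E,1))$, the first equivalence follows. For the second, use Proposition \ref{lowerPhi} and $f=1$ in one direction, and Marcinkiewicz interpolation with the trivial bound on $L^\infty$ in the other.
\end{proof}

\begin{corollary}
For $0<\tau\le1$ and $\beta\ge1$,
\begin{align*}
W([\tau,\infty),\beta)&\approx\tau^{1-m}(1+\tau^{2k+1}\log\beta)^{-1/(4k+2)},\\
W(\{\tau\},\beta)&\approx(1+\tau^{2k+1}\log\beta)^{-1/2}.
\end{align*}
\end{corollary}

\begin{proof}
Only triples with $\sigma\ge\tau$ contribute to \eqref{Phi}. The contribution is at most $2\sigma^{1-m}\Lambda^{-1/(2k+1)}$ for $E=[\tau,\infty)$, and at most $\Lambda^{-1}$ for $E=\{\tau\}$. This gives the upper bounds. For the lower bounds take $\sigma=\min(2\tau,1)$ and the least admissible $\Lambda$. Then $I$ can be chosen so that it contains $\tau$ and at least half of it lies in $[\tau,\infty)$.
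\end{proof}

\section{The dependence on the covariance and the drift}\label{s:uniform}

In this section the constants depend only on $d$, and on $p$ where it occurs.

\begin{theorem}\label{uniform}
For all $Q$ and $B$ and $1<p<\infty$,
$$
W(\R_+)\approx1+\kappa\approx\|\cH_{*,\R_+}\|_{L^p\to L^p}^p.
$$
\end{theorem}

By Proposition \ref{lowerkappa} and interpolation, we need only prove that $W(\R_+)\le C(1+\kappa)$ when $\kappa<\infty$. We begin with the length of a trajectory.

\begin{lemma}\label{length}
The arcs $u\mapsto S_uz$ and $u\mapsto T_uz$, $0\le u\le s$, have length at most $C(1+\kappa)[z]_s$ for the norm $|\cdot|_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{norms}(iii) and the symmetry between $B$ and $B^*$, it suffices to treat the first arc. For $\eta\in\mathbb C^d$,
$$
\operatorname{Re}\ip{B^*\eta}{\eta}=-\tfrac12\ip{Q\eta}{\eta},\qquad|\operatorname{Im}\ip{B^*\eta}{\eta}|\le\tfrac\kappa2\ip{Q\eta}{\eta}.
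$$
So $\|S_\zeta\|\le1$ when $\operatorname{Re}\zeta\ge\kappa|\operatorname{Im}\zeta|$. For $h>0$ the function $S_{h+\zeta h/(1+\kappa)}=F_0+F_1\zeta+\cdots$ is thus contractive in the unit disc. We use the classical matrix form of the Schwarz--Pick lemma, whose proof is short. Multiplication by this function is a contraction of the Hardy space $H^2$ of $\mathbb C^d$-valued functions, and hence $(a,a')\mapsto(F_0a,F_1a+F_0a')$ is a contraction. Apply it to $(a,F_0^*b)$ and pair with $(F_0a,b)$, where $a,b\in\R^d$. The result is
$$
2\ip{F_1a}{b}\le|a|^2-|F_0a|^2+|b|^2-|F_0^*b|^2=\ip{Q_ha}{a}+[b]_h^2.
$$
Optimizing in $b$, we get $|B^*S_ha|_h\le(1+\kappa)h^{-1}\ip{Q_ha}{a}^{1/2}$. With $h=u/2$ and $a=S_hz$, this gives
\begin{equation}\label{pick}
|B^*S_uz|_s\le2(1+\kappa)u^{-1}\|g\|_{L^2(u/2,u)},\qquad g(v)=Q^{1/2}S_vz,\quad0<u\le s.
\end{equation}

Next, let $\lambda_1,\dots,\lambda_d$ be complex numbers with $a_j=-\operatorname{Re}\lambda_j>0$. We claim that every solution of $\prod_j(\mathrm d/\mathrm dv-\lambda_j)q=0$ satisfies
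\begin{equation}\label{herz}
\int_0^\infty\|q\|_{L^2(u/2,u)}\frac{\mathrm du}u\le C\|q\|_{L^2(\R_+)}.
\end{equation}
The Takenaka--Malmquist functions $q_1,\dots,q_d$, with Laplace transforms
$$
\frac{\sqrt{2a_j}}{\zeta-\lambda_j}\prod_{l<j}\Big(1-\frac{2a_l}{\zeta-\lambda_l}\Big),
$$
form a basis of the space of solutions. It is orthonormal in $L^2(\R_+)$, because the factors in the product are Blaschke factors of the right half-plane. Convolution with $2a_l\e^{\lambda_lv}\mathbf 1_{v>0}$ is dominated by the Hardy--Littlewood maximal operator, which is bounded on $L^2(|v|^b\wrt v)$ for $|b|<1$. Consequently $\int_0^\infty|q_j|^2v^b\wrt v\le Ca_j^{-b}$ for $b=\pm1/2$, and
$$
\|q_j\|_{L^2(u/2,u)}\le C\min\big\{(a_ju)^{1/4},(a_ju)^{-1/4}\big\}.
$$
This proves \eqref{herz} for each $q_j$, and hence for all $q$.

We apply \eqref{herz} to the components of $\e^{-v/s}g(v)$. By Lemma \ref{norms}(iii), $\int_0^{js}|g|^2=\ip{Q_{js}z}{z}\le Cj^C[z]_s^2$ for $j\ge1$. So these components have norm at most $C[z]_s$ in $L^2(\R_+)$. It remains to integrate \eqref{pick}.
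\end{proof}

We return to the setting of Section \ref{s:kernel}. The next lemma is a rough estimate of the zones, which is uniform in $Q$ and $B$.

\begin{lemma}\label{rough}
For $r\ge1$ and $\ell\ge0$,
$$
\gamma(Z_r^\ell(x_0,s))\le C(1+\kappa)(r+\ell+[x_0]_s)^d\,\e^{-\ell/2}\,w(x_0,s).
$$
\end{lemma}

\begin{proof}
Put $\rho=r+\ell+[x_0]_s$, and let $x$ be in the zone, with corresponding time $t$. If $s\le t\le2s$, then $|x-S_{t-s}x_0|_s\le Cr$ by Lemma \ref{meet}. If $u=s-t>0$, then $|S_ux-x_0|_s<2r$, and \eqref{osc} gives
$$
\ip{Q_ux}{x}=|x|^2-|S_ux|^2\le\ell+1+4r[x_0]_s+4r^2\le C\rho^2.
$$
Now $x-T_ux_0=T_u(S_ux-x_0)+Q_ux$, and $|Q_ux|_s^2\le|Q_ux|_u^2\le C\ip{Q_ux}{x}$. So $|x-T_ux_0|_s\le C\rho$. Thus the zone lies within distance $C\rho$ of the two arcs of Lemma \ref{length} that start at $x_0$. It is therefore covered by $C(1+\kappa)$ balls of radius $C\rho$ for $|\cdot|_s$. Each has volume $C\rho^d\Delta_s$, and the density of $\gamma$ on the zone is at most $C\e^{-(|x_0|^2+\ell)/2}$.
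\end{proof}

When $[x_0]_s$ is large, we make up for the polynomial loss in Lemma \ref{rough} with a strong type estimate on each shell. Given $r$ and $\Lambda$, define
$$
\phi(x,y)=\max\big\{1/w(x,t):\ t\in E,\ \Lambda\le[x]_t<2\Lambda,\ y\in U_r(x,t)\big\},
$$
where the maximum of the empty set is $0$.

\begin{lemma}\label{strong}
There is $C_2\ge2$ such that, if $r\ge1$ and $\Lambda\ge C_2r$, then
$$
\int_{A_n}\phi(x,y)\wrt\gamma(x)\le C(1+\kappa)r^{d+2}\Lambda^{-1/2}\qquad\forall n\ge0\quad\forall y\in\R^d.
$$
\end{lemma}

\begin{proof}
Let $J$ be the set of times that occur in the definition of $\phi(x,y)$ for some $x\in A_n$. We may assume that $J$ is nonempty; let $s$ and $s+u$ be its least and greatest elements. By \eqref{osc},
$$
\big||S_ty|^2-n\big|\le6r\Lambda,\qquad[S_ty]_t\ge\Lambda/2\qquad\forall t\in J.
$$
With $z=S_sy$, Lemma \ref{norms}(ii) then gives
$$
[S_{s+u}y]_u^2\le\ip{Q_uz}{z}=|S_sy|^2-|S_{s+u}y|^2\le12r\Lambda.
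$$
If $u\ge s$, the left-hand side is at least $c\Lambda^2$ by Lemma \ref{norms}(iii), which is impossible when $C_2$ is large. So $u<s$, and the norms with indices in $J$ are equivalent to those of index $s$. Moreover $[z]_u^2\le Cr\Lambda$. By Lemma \ref{length}, the arc from $z$ to $S_uz$ has length at most $C(1+\kappa)(r\Lambda)^{1/2}$ for $|\cdot|_s$.

It follows that the points of $A_n$ where $\phi(\cdot,y)\ne0$ lie in at most $C(1+\kappa)(r\Lambda)^{1/2}$ balls of radius $Cr$ for $|\cdot|_s$, with centres $S_ty$, $t\in J$. By Lemma \ref{shell}, each ball meets $A_n$ in a set of volume at most $Cr^{d+1}\Delta_s/\Lambda$. Finally, $\phi(x,y)\e^{-|x|^2/2}\le1/\Delta_s$ on $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Fix $r$. By Lemmas \ref{cover} and \ref{rough}, the $r$-heavy pairs with $[x]_t<C_2r$ have size at most $C(1+\kappa)r^{d+2}/\alpha_r$.

Let now $\Lambda=2^iC_2r$, with $i\ge0$, and consider the $r$-heavy pairs with $\Lambda\le[x]_t<2\Lambda$. Split them into classes according to the residue of the shell index modulo
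$$
M=\lceil9C_1r^2+4(d+1)\log\Lambda\rceil+1,
$$
and fix one class. We run through its indices $n$ in increasing order. A pair $(x,t)$ with $x\in A_n$ is \emph{kept} if $U_r(x,t)$ is disjoint from $Y_{n'}$ for all earlier indices $n'$, and is \emph{discarded} otherwise. We then define $Y_n$ as the union of the ellipsoids $U_r$ of the kept pairs of index $n$. The sets $Y_n$ are open and disjoint.

If $(x,t)$ is kept and has index $n$, then $\int_{Y_n}\phi(x,y)\wrt\mu(y)>\alpha_r$. We use Chebyshev's inequality, Lemma \ref{strong} and $\sum_n\mu(Y_n)\le1$. They show that the kept pairs have size at most
$$
C(1+\kappa)r^{d+2}\Lambda^{-1/2}/\alpha_r.
$$

To treat the discarded pairs, select among the kept pairs of each index $n$, in order of decreasing time, a maximal family with disjoint ellipsoids $U_r$. By Lemma \ref{meet}, the corresponding ellipsoids $U_{3r}$ cover $Y_n$. Let $(x_j,s_j)$ be all the pairs selected in the class. Their ellipsoids $U_r$ are disjoint, so $\sum_jw(x_j,s_j)\le1/\alpha_r$. If $(x,t)$ is discarded, then $U_r(x,t)$ meets some $U_{3r}(x_j,s_j)$, where the shell index of $x$ exceeds that of $x_j$ by some $\ell\ge M$. Lemma \ref{meet}, with $3r$ in place of $r$, gives $t<2s_j$. Hence $x\in Z_{3r}^\ell(x_j,s_j)$. By Lemma \ref{rough}, the discarded pairs have size at most
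$$
\sum_j\sum_{\ell\ge M}\gamma(Z_{3r}^\ell(x_j,s_j))\le C(1+\kappa)\Lambda^d\e^{-M/4}/\alpha_r\le C(1+\kappa)\Lambda^{-1}/\alpha_r.
$$

We add these bounds over the $M$ classes and then over $i$. Since $\sum_iM\Lambda^{-1/2}\le Cr^2$, the family of all $r$-heavy pairs has size at most $C(1+\kappa)r^{d+4}/\alpha_r$. The theorem follows from \eqref{criterion}.
\end{proof}

\end{document}
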